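\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,booktabs,parskip}
\usepackage{tcolorbox}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}^+}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\df}{\operatorname{def}}

\title{Dense Language Generation Beyond Finitely Many Orders:\\ Optimal Densities and Error Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{language generation in the limit}, an algorithm watches an enumeration of an unknown language from a countable collection and must eventually produce only new members of it. Its breadth is the share of the language that it produces before the enumeration does. Cai, Li, Shen, Wang, and Zhang showed that the optimal lower densities, $\gamma=1/2$ for deterministic algorithms and $\gamma=1-1/e$ in expectation for randomized ones, can be attained under finitely many orders at once.

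We attain both densities under countably many orders at once, and the randomized one almost surely. The error on a prefix of length $n$ is $O(\sqrt n)$, in expectation for randomized algorithms, and the exponent $1/2$ is optimal. We then replace prefixes by arbitrary sets. Given any list $T_1,T_2,\dots$ of finite sets, one algorithm obtains at least $\gamma|T_r|-8\sqrt{|T_r|\ln(r+1)}$ elements, in expectation, of every $T_r$ contained in the language. This is optimal up to the constant $8$. Density $\gamma$ is attainable, almost surely, on every family with $e^{o(n)}$ sets of size $n$, whereas for each $\varepsilon>0$ it is unattainable on some family with $e^{\varepsilon n}$ such sets. The algorithms also handle partial enumeration.
\end{abstract}

\section{Introduction}

A generative model should produce outputs that are both correct and varied. Kleinberg and Mullainathan \cite{KM24} isolated the first requirement. An adversary enumerates a language $K$ taken from a known countable collection, and an algorithm answers each example with a string. They proved that the algorithm can always ensure that, from some point on, its answers are unseen members of $K$.

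Kleinberg and Wei \cite{KW25} made the second requirement quantitative. Rank all strings by importance, and ask what fraction of the top $n$ strings of $K$ the algorithm names before the adversary does. The lower limit of this fraction is the \emph{lower density}. Its optimal deterministic value is $1/2$ \cite{KW26a}. Cai, Li, Shen, Wang, and Zhang \cite{CLS26} gave a short proof of this fact, and showed that the optimal value for randomized algorithms against an oblivious adversary is $1-1/e$. They also attained both values under any finite number of orders simultaneously.

These results invite three questions. Must the number of orders be finite? How quickly can the density approach its limit? And which sets, other than prefixes, can a generator be required to cover?

\subsection{Our Results}

Write $\gamma=1/2$ for deterministic algorithms and $\gamma=1-1/e$ for randomized ones. Table~\ref{tab} compares our guarantees with those of \cite{CLS26}.

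\begin{table}[ht]
\centering\small
\caption{Guarantees at the optimal density $\gamma$.}\label{tab}
\begin{tabular}{lll}
\toprule
 & \cite{CLS26} & This paper\\
\midrule
Number of orders & finite & countable (Theorem~\ref{thm:orders})\\
Error under multiple orders & $o(n)$ & $O(\sqrt n)$; exponent optimal (Theorem~\ref{thm:ub-orders})\\
Randomized density & in expectation & almost surely\\
Partial enumeration & deterministic, one order & all settings\\
Sets covered & prefixes & any subexponential family (Theorem~\ref{thm:subexp})\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Countably many orders (Section~\ref{sec:orders}).} One algorithm achieves lower density $\gamma$ under each order of a given countable family, for instance under all computable orders. On a prefix of length $n$, its expected count falls short of $\gamma n$ by $O(\sqrt n)$. The randomized algorithm falls short by $O(\sqrt{n\log n})$ almost surely.

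\paragraph{Arbitrary test sets (Section~\ref{sec:tests} and Appendix~\ref{apx}).} For any list of finite sets $T_1,T_2,\dots$, the shortfall on $T_r$ can be kept below $8\sqrt{|T_r|\ln(r+1)}$ for every $r$. This bound does not depend on the collection, the true language, or the enumeration. In particular, density $\gamma$ is achievable on every family with $e^{o(n)}$ sets of size $n$. We show that this too holds almost surely.

\paragraph{The error terms are necessary (Section~\ref{sec:ub}).} Even when the language is known, $2k$ orders can force a shortfall of order $n^{1/2-1/(2k)}$. Thus several orders, which are free in the limit, do have a cost: for one order the deterministic shortfall is only logarithmic \cite{CLS26}. The bound for test sets is tight up to a constant factor, and the growth rate $e^{o(n)}$ cannot be relaxed to $e^{\varepsilon n}$. For orders we determine only the exponent. We do not know whether $o(\sqrt n)$ is achievable, nor the exact exponent for a fixed number of orders.

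\subsection{Technical Overview}

\paragraph{Let the example choose the scope.} We cut the universe into finite layers before the game begins. An example from layer $j$ is answered inside layer $j$, using only the first $j$ languages. Validity is then nearly automatic, and the algorithm is surprised at most $j+1$ times in layer $j$. What remains is a separate finite game on each layer.

\paragraph{Weights driven by expectations.} In the finite game each test set has a weight, which grows when the algorithm falls behind on that set. The algorithm picks an element of large total weight, after a random perturbation. Weights that reacted to the random picks would break the usual analysis of such perturbations. We therefore update them with the \emph{expected} outcome of each round, which the algorithm can compute from its input.

\paragraph{Comparison with earlier work.} The algorithms of \cite{CLS26} follow a chain of critical languages and reserve blocks as the game proceeds. They treat $k$ orders by low-crossing partitions, whose quality deteriorates with $k$. We use neither device, but we keep their term \emph{switch loss} and their connection to online matching \cite{KVV90}. A scope determined by the current example appears in the memoryless generator of \cite{KMSV26}. Our fallback rule is the intersection rule of \cite{CP25,KW26a}.

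The deterministic finite game is a one-sided discrepancy game in the tradition of \cite{ES73,AKSS05}. The randomized strategy combines the perturbation of \cite{AGKM11}, analyzed as in \cite{DJK13}, with a multiplicative update that has one learning rate per set \cite{GSE14}. Bounded differences were applied to Ranking in \cite{MT24}, and the appendix uses water-filling in the spirit of \cite{KP00}. Our upper bound for orders adapts Beck's quadratic potential for the row--column game \cite{Bec09}.

Kleinberg and Wei \cite{KW26b,KW26c} study Banach density, also with the help of finite games and discrepancy. There one tests infinitely many windows of each size, and the optimal density depends on the collection. Their results and ours are incomparable.

\section{Preliminaries and Notation}

\paragraph{Notation.} Let $[n]=\{1,\dots,n\}$. An \emph{order} is a permutation of $\Z$. Given orders $\sigma_1,\sigma_2,\dots$ and an infinite set $L$, let $L[n]_i$ consist of the first $n$ elements of $L$ under $\sigma_i$.

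\paragraph{Language generation in the limit.} A \emph{language} is an infinite subset of $\Z$. The algorithm knows a collection $\cL=\{L_1,L_2,\dots\}$, and its computation is unrestricted. The adversary secretly selects $K=L_{i^\star}$ and lists an infinite set $X\subseteq K$ as $x_1,x_2,\dots$, without repetition. The enumeration is \emph{full} if $X=K$ and \emph{partial} otherwise. After each $x_t$ the algorithm announces one integer. It \emph{generates in the limit} if all but finitely many of its announcements lie in $K$ and are new to both parties. Let $D$ be the set of integers that the algorithm announces before the adversary does.

\paragraph{Density and deficit.} We treat two settings together.
\begin{itemize}
\item In the \emph{deterministic setting}, the adversary may be adaptive, $\gamma=1/2$, and expectations can be ignored.
\item In the \emph{randomized setting}, the adversary fixes its sequence in advance, and $\gamma=1-1/e$.
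\end{itemize}

\begin{definition}[Deficit]
The \emph{deficit} of a finite set $S$ is $\df(S)=\gamma|X\cap S|-\E|D\cap S|$.
\end{definition}

The lower density under $\sigma_i$ is $\liminf_n \E|D\cap K[n]_i|/n$. For a full enumeration, it is at least $\gamma$ whenever $\df(K[n]_i)\le o(n)$.

\subsection{Background for Auxiliary Tools}

We use three standard inequalities.
\begin{itemize}
\item If $|v|\le1/2$, then $\ln(1-v)\ge-v-v^2$.
\item (McDiarmid \cite{McD89}.) If $W$ is a function of independent variables, and changing the $x$-th variable changes $W$ by at most $c_x$, then $\Pr[W\le\E W-\tau]\le\exp(-2\tau^2/\sum_xc_x^2)$ for $\tau>0$.
\item (Paley--Zygmund.) If $W\ge0$ and $0<\E W^2<\infty$, then $\Pr[W\ge\E W/4]\ge\frac9{16}(\E W)^2/\E W^2$.
\end{itemize}

\section{The Layered Algorithm}

\subsection{Our Algorithm}

\begin{definition}[Layer Game]
The game is played on a finite set $V$ for an unknown number $q$ of rounds. In round $s$, a new element $z_s\in V$ is announced and a \emph{menu} $C_s\subseteq V$ is revealed. An element of $C_s$ is \emph{available} if it has been neither announced nor picked. The player picks one available element or passes.

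We call $z_s$ a \emph{switch loss} if $s=1$ or $z_s\notin C_{s-1}$, and \emph{regular} otherwise. Let $Z$ be the set of regular announcements, let $Y_s$ be the set of picks in the first $s$ rounds, and let $Y=Y_q$.
\end{definition}

\begin{tcolorbox}[title=The layered algorithm]
Fix a partition of $\Z$ into finite, possibly empty, \emph{layers} $V_1,V_2,\dots$, and a strategy for the game on each layer. At time $t$, do the following.
\begin{itemize}
\item Suppose that $x_t$ is the $s$-th announcement in $V_j$. Play round $s$ on $V_j$ with $z_s=x_t$ and
\[C_s=V_j\cap\bigcap\bigl\{L_i: i\le j,\ \{z_1,\dots,z_s\}\subseteq L_i\bigr\}.\]
\item If the strategy picks an integer that the algorithm has not yet output, output it.
\item Otherwise \emph{fall back}. For $0\le k\le t$, let $F_k$ be the intersection of those among $L_1,\dots,L_k$ that contain $x_1,\dots,x_t$. Take the largest $k$ with $F_k$ infinite, and output the least element of $F_k$ that neither party has announced.
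\end{itemize}
\end{tcolorbox}

An empty intersection means $\Z$. The layer games do not see the fallback outputs, so the input to each game depends only on the adversary's sequence.

\begin{lemma}[Validity]\label{lem:valid}
For any layers and strategies, the layered algorithm generates in the limit, and every pick belongs to $D$. In layer $j$ the menus only grow, they change only at switch losses, and there are at most $j+1$ switch losses.
\end{lemma}

\begin{proof}
Every output is new to both parties. Only finitely many announcements lie in layers $j<i^\star$, and the menus of all other layers are subsets of $K$. For large $t$, each of $L_1,\dots,L_{i^\star}$ that contains $x_1,\dots,x_t$ contains $X$. Then $F_{i^\star}$ is infinite, so a fallback uses some $F_k\subseteq F_{i^\star}\subseteq K$. This proves generation in the limit.

A pick has not been announced by the adversary when it is made. It is either output at that moment or was output earlier, so it lies in $D$. Finally, for $s\ge2$, we have $z_s\notin C_{s-1}$ exactly when $z_s$ removes a language from the intersection defining the menu. This happens at most $j$ times.
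\end{proof}

\subsection{Warm-Up}

Lemma~\ref{lem:valid} already gives density $1/2$ for the natural order and a full enumeration. Let $V_j=(N_{j-1},N_j]$, where $N_0=0$ and each of $L_1,\dots,L_j$ has at least $j^3$ elements in $[N_j]$. Always pick the least available element.

If $z_{s+1}$ is regular and was never picked, then the pick of round $s$ was smaller than it. So for $n\in V_J$, the number of unpicked elements of $K\cap[n]$ exceeds the number of picks in $[n]$ by at most $O(J^2)$. Only finitely many picks lie outside $K$, and $|K\cap[n]|\ge(J-1)^3$ once $J>i^\star$. The lower density is therefore at least $1/2$.

\subsection{The Weighted Greedy Strategy}

To serve many sets at once, we need a better strategy for a single layer.

\begin{lemma}[Covering Lemma]\label{lem:cover}
Let $(T_a)$ be a countable family of subsets of $V$, with \emph{costs} $h_a>0$ such that $\sum_ae^{-h_a}\le1$. In both settings there is a strategy such that, for every input and every $a$,
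\[\E|Y\cap T_a|\ge\gamma|Z\cap T_a|-3\sqrt{h_a|T_a|}.\]
\end{lemma}

The claim is trivial when $h_a>|T_a|/2$, so we discard those sets. Finitely many remain. For these, put $\lambda_a=\sqrt{h_a/(2|T_a|)}\le1/2$.

\begin{tcolorbox}[title=The weighted greedy strategy]
In the deterministic setting, let $u_x=1/2$ for all $x\in V$. In the randomized setting, let $u_x=1-e^{\theta_x-1}$, with independent uniform $\theta_x\in[0,1]$. Set $\Phi_1(a)=e^{-h_a}$. In round $s$, do the following.
\begin{itemize}
\item Let $w_s(x)=\sum_{a:\,x\in T_a}\lambda_a\Phi_s(a)$.
\item Pick the available $y_s$ that maximizes $w_s(y)u_y$, breaking ties toward smaller integers. Pass only if nothing is available.
\item When $z=z_{s+1}$ arrives, set $\Phi_{s+1}(a)=\Phi_s(a)(1-\lambda_a\delta_s(a))$, where
\[\delta_s(a)=\E\bigl[u_{y_s}\one\{y_s\in T_a\}\bigr]+\one\{z\in Z\cap T_a\}\Bigl(\E\bigl[(1-u_z)\one\{z\in Y_s\}\bigr]-\gamma\Bigr).\]
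\end{itemize}
\end{tcolorbox}

A pass contributes zero to the first expectation. Both expectations are over all the $\theta_x$, with the input held fixed. By induction, the weights $w_s$ depend only on the input seen so far. Since $0\le u_x\le\gamma$, we have $|\delta_s(a)|\le1$, so each $\Phi_s(a)$ is positive.

\begin{lemma}\label{lem:delete}
Fix the input, the weights, and $x\in V$. Consider a second run with the same weights and the same $u$, in which $x$ is deleted from every menu. Denote its picks by $Y'_s$ and $Y'$. In each round, every element available in the second run is available in the first. Moreover, $|Y\cap S|$ and $|Y'\cap S|$ differ by at most $1$ for every set $S$.
\end{lemma}

\begin{proof}
We show by induction that $Y_s\setminus\{x\}\subseteq Y'_s$. The inclusion for $s-1$ gives the claim about availability in round $s$. If $y_s\notin Y'_{s-1}\cup\{x\}$, then $y_s$ is available in the second run. It is the best element of a larger set, so the second run picks it too. This completes the induction.

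The first run picks whenever the second does, so $|Y'|\le|Y|$. Hence $Y\setminus Y'$ and $Y'\setminus Y$ each have at most one element.
\end{proof}

\begin{lemma}\label{lem:round}
Let $v_s=w_s(y_s)u_{y_s}$, with $v_s=0$ for a pass. For every $x\in C_s\setminus\{z_1,\dots,z_s\}$,
\[\E v_s+w_s(x)\,\E\bigl[(1-u_x)\one\{x\in Y_s\}\bigr]\ge\gamma w_s(x).\]
\end{lemma}

\begin{proof}
Write $w=w_s(x)$. In the deterministic setting, either $x\in Y_s$ and the second term is $w/2$, or $x$ was available and $v_s\ge w/2$.

In the randomized setting, condition on all seeds except $\theta_x$. Let $v'$ be the value of $v_s$ in the run with $x$ deleted. It does not depend on $\theta_x$, and $v_s\ge v'$ by Lemma~\ref{lem:delete}. If $v'\ge\gamma w$, we are done. Otherwise write $v'=w(1-e^{c-1})$ with $c\in(0,1]$.

If $x\notin Y_s$, then the two runs agree through round $s$ and $x$ is available in that round, so $wu_x\le v'$. Thus $\theta_x<c$ implies $x\in Y_s$. The conditional value of the left side is therefore at least
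\[w(1-e^{c-1})+w\int_0^ce^{\theta-1}\,d\theta=(1-1/e)\,w.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
We may assume $q\ge1$. For $s<q$ and $z=z_{s+1}$,
\[\sum_a\bigl(\Phi_s(a)-\Phi_{s+1}(a)\bigr)=\E v_s+\one\{z\in Z\}\,w_s(z)\Bigl(\E\bigl[(1-u_z)\one\{z\in Y_s\}\bigr]-\gamma\Bigr).\]
This is nonnegative by Lemma~\ref{lem:round}. Hence $\Phi_q(a)\le1$ for every $a$, and taking logarithms gives
\[\sum_{s<q}\delta_s(a)\ge-\frac{h_a}{\lambda_a}-\lambda_a\sum_{s<q}\delta_s(a)^2.\]
Each element is picked at most once and announced at most once, so $\sum_s\delta_s(a)^2\le\sum_s|\delta_s(a)|\le2|T_a|$. The right side is thus at least $-2\sqrt{2h_a|T_a|}$.

On the left side, a pick $y\in T_a$ contributes $u_y$ at most once and $1-u_y$ at most once. So the left side is at most $\E|Y\cap T_a|-\gamma|Z\cap T_a|$.
\end{proof}

\section{Language Generation under Countably Many Orders}\label{sec:orders}

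\begin{theorem}[Countably Many Orders]\label{thm:orders}
Let $\cL$ be a countable collection and let $\sigma_1,\sigma_2,\dots$ be orders. In both settings there is an algorithm that generates in the limit and satisfies
\[\df(K[n]_i)\le C\,(i^\star+i)^3\sqrt n\qquad\text{for all }i\text{ and }n,\]
where $C$ is an absolute constant. In the randomized setting, almost surely, for every $i$ and all sufficiently large $n$,
\[|D\cap K[n]_i|\ge\gamma|X\cap K[n]_i|-C\,(i^\star+i)^3\sqrt{n\ln n}.\]
\end{theorem}

\begin{proof}
Number the pairs $(l,i)$ by distinct positive integers $a=a(l,i)\le(l+i)^2$, and write $P_a(n)=L_l[n]_i$. Put $U_0=\emptyset$ and, for $j\ge1$,
\[U_j=[j]\cup\bigcup_aP_a\bigl(\lfloor2^j/a^2\rfloor\bigr),\qquad V_j=U_j\setminus U_{j-1}.\]
The sets $U_j$ increase to $\Z$, and $|U_j|\le3\cdot2^j$.

We next choose the sets for layer $j$. For each $a=a(l,i)$, list $V_j\cap L_l$ in the order $\sigma_i$. For each \emph{depth} $d=0,\dots,j+2$, cut this list into consecutive pieces of length $2^{j+2-d}$, the last possibly shorter. There are at most $2^d$ such pieces. Give each the cost $2\ln(a+1)+2(d+1)$. Since
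\[\sum_{a\ge1}(a+1)^{-2}\sum_{d\ge0}2^de^{-2(d+1)}<1,\]
Lemma~\ref{lem:cover} applies. Run the layered algorithm with these strategies, using independent seeds, and let $Y^*$ be the set of all picks. By Lemma~\ref{lem:valid}, the algorithm generates in the limit and $Y^*\subseteq D$.

Fix $a=a(i^\star,i)$ and $P=P_a(n)$. The set $P\cap V_j$ is an initial segment of the list for $a$. By the binary expansion of its length, it is a disjoint union of pieces of distinct depths. Counting the switch losses as well, we get
\begin{align*}
\gamma|X\cap P\cap V_j|-\E|Y^*\cap P\cap V_j|
&\le j+1+3\sum_{d\ge0}\sqrt{2^{j+2-d}\bigl(2\ln(a+1)+2d+2\bigr)}\\
&=O\Bigl(\sqrt{2^j\ln(a+1)}\Bigr).
\end{align*}
Let $J\ge1$ be least with $2^J\ge a^2n$. Then $P\subseteq U_J$ and $2^J\le2a^2n$. Summing over $j\le J$ gives
\[\gamma|X\cap P|-\E|Y^*\cap P|\le O\bigl(a\sqrt{n\ln(a+1)}\bigr)\le O\bigl((i^\star+i)^3\sqrt n\bigr).\]

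In the randomized setting, $|Y^*\cap P|$ is a function of the at most $6a^2n$ seeds $\theta_x$ with $x\in U_J$. The run with $x$ deleted does not depend on $\theta_x$. So by Lemma~\ref{lem:delete}, changing one seed changes $|Y^*\cap P|$ by at most $2$. By McDiarmid's inequality, $|Y^*\cap P|$ falls $5a\sqrt{n\ln n}$ below its mean with probability at most $n^{-25/12}$. The Borel--Cantelli lemma and a union over the countably many $i$ finish the proof.
\end{proof}

\begin{remark}[Partial Enumeration]
If $X$ has lower density $\alpha_i$ in $K$ under $\sigma_i$, then the algorithm achieves lower density $\gamma\alpha_i$ under $\sigma_i$, for all $i$ at once. For one order and $\gamma=1/2$, this is the tight bound of \cite{KW26a}.
\end{remark}

\section{Language Generation with Arbitrary Test Sets}\label{sec:tests}

We now drop all structure from the sets to be covered.

\begin{theorem}[Arbitrary Tests]\label{thm:tests}
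Let $\cL$ be a countable collection and let $T_1,T_2,\dots$ be finite subsets of $\Z$. In both settings there is an algorithm that generates in the limit and satisfies
\[\df(T_r)\le8\sqrt{|T_r|\ln(r+1)}\qquad\text{for every }r.\]
\end{theorem}

The layers will grow so quickly that only two of them matter to any one test.

\begin{proof}
Start from $N_0=0$ and $U_0=\emptyset$. For $j\ge1$, choose an integer $N_j>N_{j-1}$ with
\begin{equation}\label{eq:N}
\ln N_j\ge|U_{j-1}|+2j+3,
\end{equation}
and put $U_j=[j]\cup T_1\cup\dots\cup T_{N_j}$ and $V_j=U_j\setminus U_{j-1}$. In layer $j$, apply Lemma~\ref{lem:cover} to the sets $T_r\cap V_j$, with costs $2\ln(r+1)$. Validity follows from Lemma~\ref{lem:valid}.

Let $N_{j-1}<r\le N_j$. Then $T_r\subseteq U_{j-2}\cup V_{j-1}\cup V_j$, where $U_{-1}=V_0=\emptyset$. Call an element of $T_r$ \emph{exceptional} if it lies in $U_{j-2}$ or is a switch loss of layer $j-1$ or $j$. For $j\ge2$, there are at most $|U_{j-2}|+2j+1\le\ln(r+1)$ exceptional elements, by \eqref{eq:N}. For $j=1$, there are at most $2\le3\ln(r+1)$. In either case their number is at most
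\[\min\{|T_r|,\,3\ln(r+1)\}\le\sqrt{3|T_r|\ln(r+1)}.\]
All other elements of $X\cap T_r$ are regular announcements in layer $j-1$ or $j$. By Lemma~\ref{lem:cover}, they add at most
\[3\sqrt{2\ln(r+1)}\Bigl(\sqrt{|T_r\cap V_{j-1}|}+\sqrt{|T_r\cap V_j|}\Bigr)\le6\sqrt{|T_r|\ln(r+1)}\]
to the deficit. Finally, $6+\sqrt3<8$.
\end{proof}

Call a family $\cF$ of nonempty finite sets \emph{subexponential} if it has finitely many members of each size $n$, and their number is at most $e^{o(n)}$.

\begin{theorem}[Subexponential Families]\label{thm:subexp}
Let $\cL$ be a countable collection and let $\cF$ be subexponential. In both settings there is an algorithm that generates in the limit and satisfies, almost surely,
\[|D\cap T|\ge\gamma|X\cap T|-o(|T|)\qquad\text{as }|T|\to\infty\text{ with }T\in\cF.\]
\end{theorem}

We may assume that $\cF$ is infinite. Listing it by nondecreasing size gives $\ln(r+1)=o(|T_r|)$. So Theorem~\ref{thm:tests} yields the deterministic statement, and also the randomized one in expectation. The almost-sure statement needs a different strategy in the layers, because a layer can be far larger than a test. We prove it in Appendix~\ref{apx}.

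\begin{remark}
Countably many subexponential families $\cF_1,\cF_2,\dots$ can be served together. Choose $n_f\ge f$ such that $\cF_f$ has at most $e^{n/f}$ members of each size $n\ge n_f$, and delete its smaller members. The union of what remains is subexponential. For example, for every language and every order $\sigma_i$, we may include all runs of $n$ consecutive elements that start at rank at most $e^{\sqrt n}$.
\end{remark}

\section{Upper Bounds}\label{sec:ub}

Throughout this section $\cL=\{\Z\}$ and the enumeration is full. Both theorems hold in both settings.

\begin{theorem}[Orders]\label{thm:ub-orders}
For every $k\ge2$ there are $2k$ orders with the following property. For every algorithm there are an enumeration and an index $i$ such that, for infinitely many $n$,
\[\df(K[n]_i)\ge\frac{n^{1/2-1/(2k)}}{2400k}.\]
\end{theorem}

The union of these families over all $k$ is a countable family of orders for which the exponent $1/2$ in Theorem~\ref{thm:orders} cannot be lowered.

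\begin{theorem}[Tests]\label{thm:ub-tests}
Let $2\ln m\le h(m)\le m/4$ for all large $m$. There are tests $T_1,T_2,\dots$, each associated with an integer $m$ such that $m/4\le|T_r|\le m$ and $r\le e^{h(m)}$, with the following property. For every algorithm there is an enumeration such that, for infinitely many $r$,
\[\df(T_r)\ge\frac{\sqrt{m\,h(m)}}{2000}.\]
\end{theorem}

Thus Theorem~\ref{thm:tests} is tight up to a constant factor, from polynomially many to exponentially many tests. Taking $h(m)=\varepsilon m/4$ with $0<\varepsilon\le1$ gives a family with at most $e^{\varepsilon n}$ members of size $n$, on which the density is at most $\gamma-\sqrt\varepsilon/4000$. By Fatou's lemma, the conclusion of Theorem~\ref{thm:subexp} fails for this family.

\subsection{Levels and Debts}

Fix an algorithm. At any point of the game, the \emph{level} $p(x)$ is the probability that the algorithm has already announced $x$ and did so first. Levels are determined by the input so far. An adversary that consults them therefore produces one fixed sequence, and is oblivious.

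An integer is \emph{live} until the adversary announces it. Each round raises the levels by a total of at most $1$, and only on integers that remain live. Define
\[g(p)=\begin{cases}(1-p)/2&\text{in the deterministic setting, where }p\in\{0,1\},\\ 1-e^{p-1}&\text{in the randomized setting, where }p\in[0,1].\end{cases}\]
The function $g$ decreases from $\gamma$ to $0$. For $\psi(p)=p+g(p)$ and $p\le p'$, we have
\begin{equation}\label{eq:psi}
0\le\psi(p')-\psi(p)\le g(p)(p'-p).
\end{equation}
This is immediate in the first setting, and follows from $\psi'=g$ in the second.

The \emph{debt} $d(x)$ is $\gamma-\psi(p(x))$ while $x$ is live, and $\gamma-p(x)$ afterwards. Let $d(S)=\sum_{x\in S}d(x)$. Once the adversary has announced all of $S$, we have $d(S)=\df(S)$.

In both constructions, $\Z$ is split into consecutive \emph{blocks}, which the adversary enumerates one after another. We write $V$ for the current block, $m$ for its size, and $t_0$ for the total size of the earlier blocks. The sizes are chosen so that $m$ is sufficiently large and $t_0\le\ln m$.

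\begin{fact}\label{fac:debt}
The following hold.
\begin{enumerate}
\item When the adversary announces $x$, its debt rises by $g(p(x))$. In the same round, the debt of each other live $z$ falls by some $b_z$ with $0\le b_z\le\varepsilon_zg(p(z))$, where $\varepsilon_z\ge0$ and $\sum_z\varepsilon_z\le1$. Here the levels are those at the start of the round.
\item If the adversary repeatedly announces a live element of $S$ of least level, then $d(S)$ never decreases.
\item When block $V$ begins, $|d(S)|\le t_0$ for all $S\subseteq V$. Before each of its first $\lceil m/10\rceil$ rounds, some live element of $V$ has level at most $1/4$.
\end{enumerate}
\end{fact}

\begin{proof}
The first item follows from \eqref{eq:psi}, and it implies the second. When $V$ begins, the levels sum to at most $t_0$, and $|d(x)|\le p(x)$ on $V$ by \eqref{eq:psi}. Before each of the stated rounds, the levels sum to at most $t_0+m/10$, while at least $9m/10$ elements of $V$ are live.
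\end{proof}

\subsection{Upper Bound for Orders}

\begin{proof}[Proof of Theorem~\ref{thm:ub-orders}]
Identify each block with a grid $[R]^k$, so that $m=R^k$. All $2k$ orders list the blocks in sequence. Inside a block, they sort by one of the $k$ coordinates, in increasing or in decreasing direction, with ties broken arbitrarily.

A \emph{slice} is the set of points of $V$ with a given value in a given coordinate. There are $kR$ slices, and each point lies in $k$ of them. With $H$ ranging over slices, define
\[\Delta=\frac{\sqrt{m/R}}{150k},\quad\lambda=\frac1{16kR\Delta},\quad\Psi=d(V)+\frac\lambda2\sum_Hd(H)^2,\quad w(x)=1+\lambda\sum_{H\ni x}d(H).\]
In the \emph{first phase}, the adversary announces a live $x\in V$ that maximizes $w(x)g(p(x))$. The phase ends when some slice has $|d(H)|>\Delta$, or after $\lceil m/10\rceil$ rounds.

\emph{Claim: each round of this phase increases $\Psi$ by at least $\lambda/(128k)$.} At the start of the round, all weights are within $1/(16R)$ of $1$. For large $R$, any two therefore have ratio at most $1+1/(2k)$. Write $G=g(p(x))$ and $b(H)=\sum_{z\in H}b_z$. By Fact~\ref{fac:debt}, some live point has $g(p)\ge3/8$, so $G\ge1/4$. The change in $\Psi$ is exactly
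\[\Bigl(w(x)G-\sum_{z\in V}w(z)b_z\Bigr)+\frac\lambda2\sum_H\bigl(G\one\{x\in H\}-b(H)\bigr)^2.\]
The first term is nonnegative by the choice of $x$. That choice also gives $\sum_{z\in V}b_z\le(1+1/(2k))G$. Every $z\ne x$ shares at most $k-1$ slices with $x$, so
\[\sum_{H\ni x}\bigl(G-b(H)\bigr)\ge kG-(k-1)\Bigl(1+\frac1{2k}\Bigr)G\ge\frac G2\ge\frac18.\]
By Cauchy--Schwarz, the sum of squares is at least $1/(64k)$. This proves the claim.

A round changes each $d(H)$ by at most $1$. So at the end of the phase $|d(H)|\le2\Delta$ for all $H$, and the quadratic part of $\Psi$ is at most $\Delta/8$. Initially $\Psi\ge-t_0$. Hence, if the phase lasts $s$ rounds, it ends with
\begin{equation}\label{eq:dV}
d(V)\ge-t_0-\frac\Delta8+\frac{s\lambda}{128k}.
\end{equation}
We now find an initial segment $S$ of $V$, under one of the orders, with $d(S)\ge\Delta/4$. Note that $t_0\le\Delta/8$ for large $m$.
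\begin{itemize}
\item If $s\ge m/10$, then the last term of \eqref{eq:dV} is at least $m/(20480k^2R\Delta)\ge\Delta$. Take $S=V$.
\item Otherwise some slice has $|d(H)|>\Delta$. It is the difference of two initial segments of one order, and one of these, say $Q$, has $|d(Q)|>\Delta/2$. If $d(Q)>0$, take $S=Q$. If not, take $S=V\setminus Q$, which is an initial segment in the opposite direction. By \eqref{eq:dV}, it has $d(S)\ge\Delta/2-\Delta/8-t_0\ge\Delta/4$.
\end{itemize}
The adversary next announces the live elements of $S$, always choosing one of least level, and then the rest of $V$. By Fact~\ref{fac:debt}, $\df(S)\ge\Delta/4$. Together with the earlier blocks, $S$ forms a prefix of some length $n\le2m$, whose deficit is at least
\[\frac\Delta4-t_0\ge\frac\Delta8\ge\frac{n^{1/2-1/(2k)}}{2400k}.\]
One of the $2k$ orders is used for infinitely many blocks.
\end{proof}

\subsection{Upper Bound for Tests}

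\begin{lemma}\label{lem:net}
Let $|V|=m$ be large and let $2\ln m\le h\le m/4$. There is a family of at most $e^h/2$ subsets of $V$, each of size at least $m/4$, such that for every $d\in[-1,1]^V$ some member $T$ satisfies
\[d(T)\ge\frac{d(V)}2+\frac{\|d\|_1}2\sqrt{\frac h{192m}}-3.\]
\end{lemma}

\begin{proof}
Fix $d$ and choose $T\subseteq V$ uniformly. Then $d(T)=d(V)/2+\frac12\sum_x\xi_xd(x)$, with independent uniform signs $\xi_x$. Split $V$ into $b=\lfloor h/12\rfloor\ge h/24$ groups of size at most $2m/b$.

For a group $G$, let $W=\sum_{x\in G}\xi_xd(x)$ and $\nu^2=\E W^2$, so that $\E W^4\le3\nu^4$. By symmetry and the Paley--Zygmund inequality, with probability at least $3/32\ge e^{-3}$ we have
\[W\ge\frac\nu2\ge\sqrt{\frac b{8m}}\sum_{x\in G}|d(x)|.\]
This holds for all groups with probability at least $e^{-h/4}$. Also $\Pr[|T|<m/4]\le e^{-m/8}\le e^{-h/4}/2$. So with probability at least $e^{-h/4}/2$, the set $T$ is large enough and satisfies the inequality without the term $-3$.

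Draw $\lfloor e^h/2\rfloor$ sets independently. For a fixed $d$, they all fail with probability at most $\exp(-e^{3h/4}/6)\le\exp(-m^{3/2}/6)$. Hence some outcome works for all $(2m+1)^m$ vectors whose entries are multiples of $1/m$. Rounding a general $d$ to such a vector changes each of $d(T)$, $d(V)$, and $\|d\|_1$ by at most $1$. Finally, discard the sets of size below $m/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub-tests}]
List the families from Lemma~\ref{lem:net} block by block, with $h=h(m)$. Let the blocks grow fast enough that at most $m^2/2$ tests precede those of the current block. Its tests then have indices at most $e^{h(m)}$.

In each block, the adversary always announces a live element of least level. By Fact~\ref{fac:debt}, the final debts satisfy $d(V)\ge-t_0$. Moreover, each of the first $\lceil m/10\rceil$ elements announced has debt at least $\gamma-1/4\ge1/4$, so $\|d\|_1\ge m/40$. By Lemma~\ref{lem:net}, some test of the block has deficit at least
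\[\frac{\sqrt{m\,h(m)}}{80\sqrt{192}}-\frac{t_0}2-3\ge\frac{\sqrt{m\,h(m)}}{2000}.\qedhere\]
\end{proof}

\appendix
\section{Almost-Sure Coverage of Subexponential Families}\label{apx}

We replace the weighted greedy strategy by one that makes all its decisions deterministically and then rounds each element with an independent threshold. Here $\gamma=1-1/e$, and $A=\{z_1,\dots,z_q\}$ is the set announced in the layer game.

\begin{lemma}\label{lem:whp}
For every integer $M\ge2$ there is a constant $\Lambda_M\ge1$ such that the following holds. Let the sets $T_a$ and costs $h_a$ be as in Lemma~\ref{lem:cover}. Suppose that the menus only grow, that they change only at switch losses, and that there are at most $J$ switch losses. There is a randomized strategy such that, for every fixed input and every $a$, with probability at least $1-e^{-h_a}$,
\[|Y\cap T_a|\ge\gamma|A\cap T_a|-\frac{7|T_a|}M-\Lambda_M(h_a+J).\]
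\end{lemma}

\begin{proof}
We may assume $q\ge1$. Discard the sets with $h_a>|T_a|$, for which the claim is trivial. Put
\[\eta=\frac1M,\quad B=M^4,\quad P=(M-1)B,\quad\rho=\frac BP,\quad\lambda=\frac\eta P,\]
and let $\varphi(\ell)=(1-\eta)\bigl(1-(1-\eta)^{M-\ell}\bigr)$ for $0\le\ell\le M$. This function decreases from $\varphi(0)\ge\gamma-\eta$ to $\varphi(M)=0$, and
\begin{equation}\label{eq:phi}
\eta+\varphi(\ell+1)-\varphi(\ell)=\rho\,\varphi(\ell).
\end{equation}

\emph{The strategy.} Each element $x$ has a counter $\ell_x$, initially $0$, and an independent uniform threshold $\theta_x\in[M]$. Initially $\Phi(a)=e^{-h_a}$, and at all times $w(x)=\lambda\sum_{a:\,x\in T_a}\Phi(a)$.

Divide the play after $z_1$ into \emph{batches}, each consisting of $B$ moves of the player and the announcement that follows each move. At the start of a batch, the \emph{candidates} are the unannounced elements of the current menu with $\ell_x<M$. A candidate has \emph{priority} $w(x)\varphi(\ell_x)$. Select the $P$ candidates of highest priority, or all of them if there are fewer, and let $\Pi$ be the sum of their priorities. Increment their counters. A selected element is \emph{requested} if its new counter equals its threshold. During the batch, pick requested elements that are still unannounced, one per move, and pass when none is left.

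A batch is \emph{clean} if it is completed and contains no switch loss. After each completed batch, update
\[\Phi(a)\gets\Phi(a)\bigl(1-\lambda G_a+(1-\eta)\lambda R_a\bigr).\]
Here $G_a$ is the sum of $\rho\varphi(\ell_x)$ over the selected $x\in T_a$, using the old counters. If the batch is clean, $R_a$ is the sum of $\varphi(\ell_x)$ over the $x\in T_a$ announced in it, using the new counters. Otherwise $R_a=0$. Both numbers lie in $[0,B]$, and $\lambda B\le\eta\le1/2$. The counters, selections, and weights do not depend on the thresholds.

\emph{The counters are large.} Consider $\Theta=\Pi+\sum_a\Phi(a)$ at the start of each batch. We always have $\Pi\le P\lambda\sum_a\Phi(a)\le\sum_a\Phi(a)$. So $\Theta\le2$ initially, and a completed batch that is not clean at most doubles $\Theta$.

In a clean batch the menu is unchanged. Let $R=\lambda\sum_a\Phi(a)R_a$, using the old values of $\Phi$. Then $\sum_a\Phi(a)$ changes by $-\rho\Pi+(1-\eta)R$. Let $\Pi^\circ$ be the value that $\Pi$ would have in the next batch under the old weights. The announced elements are not candidates in that batch, and $\varphi$ is decreasing. So $R+\Pi^\circ$ is at most the sum of the $P+B$ largest old priorities, which is at most $(1+\rho)\Pi$. Each weight rises by at most $\lambda R$, so the next value of $\Pi$ is at most $\Pi^\circ+\eta R$. Adding these estimates shows that $\Theta$ does not increase.

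Hence $\Phi(a)\le2^J$ at the end. Write $T=T_a$, and from now on let $\ell_x$ be the final counter. By \eqref{eq:phi}, an element $x\in T$ contributes at most $\eta\ell_x\le1$ in total to the numbers $G_a$. It also contributes at most $1$ to the numbers $R_a$. Taking logarithms as in Lemma~\ref{lem:cover}, and summing over completed batches, we obtain
\[\sum\bigl(G_a-(1-\eta)R_a\bigr)\ge-\frac{h_a+J}\lambda-\lambda B\sum(G_a+R_a)\ge-\frac{h_a+J}\lambda-2\eta|T|.\]
Thus $\sum(G_a-R_a)\ge-(h_a+J)/\lambda-3\eta|T|$. By \eqref{eq:phi}, an element $x\in T$ contributes exactly $\eta\ell_x-\varphi(0)$ to this sum if it is announced in a clean batch, and at most $\eta\ell_x$ otherwise. All but at most $2BJ$ announcements occur in clean batches. Therefore
\begin{equation}\label{eq:count}
\eta\sum_{x\in T}\ell_x\ge\gamma|A\cap T|-4\eta|T|-2BJ-\frac{h_a+J}\lambda.
\end{equation}

\emph{Rounding loses little.} Let $S_b$ be the set selected in batch $b$, and let $I_b$ indicate that the batch has more than $B$ requests. The number of requests is binomial, with mean at most $(1-\eta)B$ and variance at most $B$. Chebyshev's inequality gives $\E I_b\le\eta^2$.

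If $\theta_x<\ell_x$, then $x$ was requested in some batch $b$ and was still unannounced at its end. It was therefore picked, unless $I_b=1$. So
\[|Y\cap T|\ge W:=\sum_{x\in T}\one\{\theta_x<\ell_x\}-\sum_b|S_b\cap T|\,I_b.\]
Each element is selected at most $M$ times, so $\E W\ge\eta\sum_{x\in T}\ell_x-2\eta|T|$. Changing $\theta_x$ changes $W$ by at most
\[c_x=\one\{x\in T\}+\sum_{b:\,x\in S_b}|S_b\cap T|.\]
We have $c_x\le2MP$ and $\sum_xc_x\le2MP|T|$, and so $\sum_xc_x^2\le4M^2P^2|T|$. Take $\tau=\eta|T|+M^3P^2h_a$, which satisfies $\tau^2\ge4M^2P^2|T|h_a$. McDiarmid's inequality gives $W\ge\E W-\tau$ with probability at least $1-e^{-h_a}$. Together with \eqref{eq:count}, this proves the lemma with $\Lambda_M=M^3P^2+2B+1/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subexp} in the randomized setting]
List $\cF$ by nondecreasing size, and use the layers from the proof of Theorem~\ref{thm:tests}. The numbers
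\[\beta_j=\sup_{r>N_{j-1}}\frac{\ln(r+1)}{|T_r|}\]
tend to $0$. Choose integers $M_j\ge2$ that tend to infinity so slowly that $\Lambda_{M_j}\beta_j\to0$. In layer $j$, apply Lemma~\ref{lem:whp} with $M=M_j$ and $J=j+1$ to the sets $T_r\cap V_j$, with costs $2\ln(r+1)$. Lemma~\ref{lem:valid} supplies the hypotheses on the menus and gives validity.

Let $j\ge2$ and $N_{j-1}<r\le N_j$. By \eqref{eq:N}, both $|U_{j-2}|$ and $j+1$ are at most $\ln(r+1)$. So with probability at least $1-2/(r+1)^2$,
\[|D\cap T_r|\ge\gamma|X\cap T_r|-|T_r|\Bigl(\beta_j+\sum_{k\in\{j-1,j\}}\Bigl(\frac7{M_k}+3\Lambda_{M_k}\beta_k\Bigr)\Bigr).\]
The factor multiplying $|T_r|$ tends to $0$ as $r\to\infty$. By the Borel--Cantelli lemma, almost surely the inequality holds for all but finitely many $r$.
\end{proof}

\end{document}
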